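\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The expansion of the discrete harmonic potential]
{A short proof of the asymptotic expansion for the discrete harmonic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the expansion to all orders of the harmonic potential of a
bounded random walk by guessing an approximate solution and correcting it
with a single convolution.
\end{abstract}

\maketitle

\section{Introduction}

Consider a random walk with bounded steps and no drift on a
$d$-dimensional lattice, and let $P_n$ be its distribution after $n$
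steps. Its harmonic potential, or potential kernel, is
\begin{equation}\label{eq:defa}
a(z):=\sum_{n=0}^{\infty}\big(P_n(0)-P_n(z)\big).
\end{equation}
It solves the discrete Poisson equation $\Delta a=\delta$, and far from
the origin it resembles the solution of the continuous equation. For the
simple random walk on $\ZZ^2\subset\mathbb C$, for instance,
\[
a(z)=\frac2\pi\log|z|+\lambda-\frac{\real z^4}{6\pi|z|^6}+O(|z|^{-4}),
\]
where the estimate with the first two terms goes back to St\"ohr
\cite{S50}. Every such walk has an expansion of this kind to all orders,
with terms that are polynomials divided by powers of a Euclidean norm.
This is the main theorem of Kozma and Schreiber \cite{KS04}, and it is
theorem \ref{thm:main} below. Fukai and Uchiyama \cite{FU96,U98} had
proved it earlier, assuming only that the steps have enough moments.

The proofs known to us follow one of two routes. The first writes $a$ as a
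Fourier integral with the singular factor $1/(1-\widehat{P_1})$. One
expands the singularity in homogeneous terms, finds their Fourier
transforms in the sense of distributions, and estimates the oscillatory
integrals that remain. This method goes back to Duffin \cite{D53}; see
\cite{DS58,M67,FU96,U98,MR02} and \cite[\S6]{BHO22}. The second route
proves a local limit theorem for $P_n$ to all orders and then sums it over
$n$. Kozma and Schreiber do this using Stirling's series and two
applications of Poisson summation. For the leading terms see also
\cite[chapter 4]{LL10}.

Here we give a proof with no singular Fourier integral and no local limit
theorem. It starts from the ``third approach'' sketched in the
introduction of \cite{KS04} for the simple random walk on $\ZZ^2$: guess
$f=\frac2\pi\log|z|$, check by a calculation that
$\|\Delta f-\delta\|_1<1$ for a suitable $f(0)$, and correct $f$ by
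repeated convolution. That approach reached an error of
$O(|z|^{-4}\log|z|)$ and was set aside. Two changes make it work for every
walk and to every order.

First, we improve the guess before correcting it. A telescoping sum gives
an $f$ of the desired form for which $g=\Delta f$ decays like an
arbitrarily high power. Second, $g$ need not be close to $\delta$. It is
enough that $\sum g\ne0$, because then $\widehat g$ and
$\psi=\widehat{P_1}-1$ have no common zero, and instead of dividing by
$\psi$ we can write
\begin{equation}\label{eq:bezout}
1=\psi\cdot\frac{\overline{\psi}}{|\psi|^2+|\widehat g|^2}
 +\widehat g\cdot\frac{\overline{\widehat g}}{|\psi|^2+|\widehat g|^2}.
\end{equation}
Neither fraction has a singularity, so their Fourier coefficients $u$ and
$v$ decay quickly, and $u+v*f$ is an exact solution of $\Delta F=\delta$.
By Taylor's formula, convolution with $v$ preserves the form of $f$.

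All the asymptotic analysis is thus done by Taylor's formula. From Fourier
analysis we use only that smoothness corresponds to decay of the
coefficients. From probability we use only the ordinary central limit
theorem, in the last lines of the proof. Periodic and non-reversible walks
need no special treatment, and the convergence of (\ref{eq:defa}) comes
out as a by-product. We do not pursue the moment conditions of
\cite{FU96,U98} or the algorithms of \cite{KS04}.

The ingredients are individually familiar. The telescoping sum is the
real-space form of the geometric series used in the Fourier proofs.
Continuum correctors are combined with multipole expansions in
\cite{BHO22}. Identity (\ref{eq:bezout}) is the usual B\'ezout identity
for functions with no common zero, in the spirit of Wiener's lemma
\cite{W32}, and inversion in a convolution algebra is applied to Green
functions in \cite{BHK18}. Those arguments of \cite{BHK18,BHO22} take the
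asymptotics of the lattice Green function as an input. What appears to be
new is that these tools produce the asymptotics themselves.

Section \ref{sec:proof} contains the whole proof. Section
\ref{sec:constants} comments on the constants and on the shape of the
terms.

\subsection{Definitions}

Throughout, $Z$ is a lattice spanning $\RR^d$, $d\ge1$, and $\vol Z$ is
the volume of its cell. A random walk on $Z$ is the sequence $R_n$ of
partial sums of independent copies of a step $R$ whose possible values
generate the group $Z$. It is \emph{bounded} if $R$ takes finitely many
values and \emph{balanced} if $\EE R=0$. Its correlation matrix
$M=\EE RR^{T}$ is then positive definite.

We write $*$ for convolution on $Z$ and $\delta$ for the indicator of the
origin. The discrete Laplacian is
\[
\Delta f(x)=\EE f(x-R)-f(x),
\]
so that $\Delta f=(P_1-\delta)*f$ on $Z$. (The minus sign is the one that
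gives $\Delta a=\delta$ for non-reversible walks.) The continuous
Laplacian is $\Delta_C$, the Euclidean norm is $|x|$, and
\[
\mu(x):=\begin{cases}|x|^{2-d}&d\ne2\\ \log|x|&d=2.\end{cases}
\]
Recall that $\Delta_C\mu=0$ away from the origin and that, for smooth
compactly supported $\chi$,
\begin{equation}\label{eq:green}
\int_{\RR^d}\mu\,\Delta_C\chi=\kappa\,\chi(0),
\end{equation}
where $\kappa=2\pi$ for $d=2$ and $\kappa=(2-d)\,2\pi^{d/2}/\Gamma(d/2)$
otherwise. The constants $C$, and those implicit in $O(\cdot)$, may depend
on the walk, the functions involved and the order of the expansion.

\section{The correction approach}\label{sec:proof}

\begin{thm}\label{thm:main}
Let $R$ be a balanced bounded random walk on a $d$-dimensional lattice
$Z$, let $A=M^{-1/2}$, and let $K$ be a positive integer. Then the series
\textup{(\ref{eq:defa})} converges, and there are constants $\tau$ and
$\lambda$, an integer $L\ge0$ of the same parity as $d$, and a polynomial
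$Q$ of degree at most $L+1-d$ such that
\[
a(z)=\tau\mu(Az)+\lambda+\frac{Q(z)}{|Az|^{L}}+O(|z|^{-K}).
\]
\end{thm}

In \cite[theorem 1]{KS04} the constant $\lambda$ is written as part of the
quotient. For even $d$ it can be absorbed there, since $|Az|^L$ is a
polynomial. For odd $d$ it has to be kept separate, as it is in
\cite[\S3]{KS04}; section \ref{sec:constants} shows why.

Replacing $R$ and $Z$ by $AR$ and $AZ$, we assume for the rest of this
section that $M$ is the identity. Call a function on $\RR^d\setminus\{0\}$
\emph{elementary}, with leading coefficient $t$, if it has the form
\[
f(x)=t\mu(x)+\frac{Q(x)}{|x|^L},\qquad
0\le L\equiv d\pmod 2,\qquad \deg Q\le L+1-d.
\]
These functions form a vector space. Their partial derivatives are
elementary with leading coefficient $0$, and each differentiation lowers
the degree by one, so
\begin{equation}\label{eq:deriv}
|\partial^\alpha f(x)|\le C|x|^{2-d-|\alpha|}
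\qquad(\alpha\ne0,\ |x|\ge1).
\end{equation}
We regard $f$ as a function on $Z$ by putting $f(0)=0$. Then
$|f(z)|\le C|z|$ on $Z$.

\begin{lem}\label{lem:guess}
For every $m\ge1$ there is an elementary $f$ with leading coefficient $1$
such that $\Delta f=O(|x|^{-d-m-1})$.
\end{lem}

\begin{proof}
Since $\EE R=0$ and $M$ is the identity, Taylor's formula and
(\ref{eq:deriv}) give, for every elementary $f$,
\begin{equation}\label{eq:taylor}
2\Delta f=(\Delta_C-D)f+O(|x|^{-d-m-1}),\qquad
D:=-\sum_{n=3}^{m+2}\frac{2}{n!}\,\EE\langle-R,\nabla\rangle^n.
\end{equation}
The operator $D$ has constant coefficients, and all its terms have order
at least $3$.

Let $G_0=\mu,G_1,G_2,\dotsc$ be the classical polyharmonic kernels. They
satisfy $\Delta_CG_j=G_{j-1}$ away from the origin and have the form
\[
G_j=|x|^{s}(b_j+c_j\log|x|),\qquad s=2j+2-d,
\]
with $c_j=0$ unless $|x|^s$ is a polynomial. Indeed, for such a function
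\[
\Delta_CG_j=|x|^{s-2}\big(2js\,(b_j+c_j\log|x|)+(s+2j)c_j\big).
\]
If $s\ne0$ we solve for $c_j=c_{j-1}/(2js)$ and then for $b_j$. If $s=0$
then $c_{j-1}=0$, and we take $c_j=b_{j-1}/(2j)$ and $b_j=0$.

Differentiate $G_j$ a total of $n\ge3j$ times, where $j\ge1$. If
$c_j\ne0$, then $d$ is even and the logarithm is multiplied by a
polynomial of degree $s\le2j<n$, so no logarithm survives. In all cases
the result is therefore a quotient $Q/|x|^L$ with $L\equiv d\pmod2$,
homogeneous of degree $s-n\le2-d-j$. Hence
\[
f:=G_0+DG_1+D^2G_2+\dots+D^mG_m
\]
is elementary with leading coefficient $1$. Since $D$ commutes with
$\Delta_C$, we get the telescoping sum
\[
(\Delta_C-D)f=-D^{m+1}G_m=O(|x|^{-d-m-1}),
\]
and (\ref{eq:taylor}) finishes the proof.
\end{proof}

\begin{lem}\label{lem:mass}
The function $f$ of lemma \ref{lem:guess} satisfies
$\displaystyle\sum_{z\in Z}\Delta f(z)=\frac{\kappa}{2\vol Z}\ne0$.
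\end{lem}

\begin{proof}
Fix a smooth compactly supported $\chi$ equal to $1$ near the origin. For
large $r$, the function $h_r(z):=\EE\chi((z+R)/r)-\chi(z/r)$ has sum zero
over $Z$ and vanishes outside an annulus $r/C\le|z|\le Cr$. At the
$O(r^d)$ lattice points of this annulus,
\[
h_r(z)=\tfrac12r^{-2}(\Delta_C\chi)(z/r)+O(r^{-3}),\qquad
f(z)-\ell_r=r^{2-d}\mu(z/r)+O(r^{1-d}),
\]
where $\ell_r=\log r$ if $d=2$ and $\ell_r=0$ otherwise. Shifting the
summation variable gives
\[
\sum_z\chi(z/r)\Delta f(z)=\sum_z\big(f(z)-\ell_r\big)h_r(z)
=\frac1{2r^{d}}\sum_z(\mu\,\Delta_C\chi)(z/r)+O(1/r).
\]
Let $r\to\infty$. The left side tends to $\sum\Delta f$, since $\Delta f$
is summable. The right side is a Riemann sum for the smooth compactly
supported function $\mu\,\Delta_C\chi$, and by (\ref{eq:green}) it tends
to $\kappa/(2\vol Z)$.
\end{proof}

\begin{lem}\label{lem:correct}
Let $g\colon Z\to\RR$ satisfy $g=O(|z|^{-d-m-1})$ and $\sum g\ne0$. Then
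there are $u,v\colon Z\to\RR$, both $O(|z|^{-m})$, such that
\[
\Delta u+v*g=\delta.
\]
\end{lem}

\begin{proof}
Choose a basis to identify $Z$ with $\ZZ^d$. The functions
$\widehat g(\xi)=\sum g(z)e^{i\langle\xi,z\rangle}$ and
$\psi(\xi)=\EE e^{i\langle\xi,R\rangle}-1$ are $C^m$ on the torus
$(\RR/2\pi\ZZ)^d$. If $\psi(\xi)=0$, then $e^{i\langle\xi,R\rangle}=1$ for
every possible step, and so $\xi=0$ because the steps generate $Z$. Since
$\widehat g(0)\ne0$, the denominator in (\ref{eq:bezout}) never vanishes,
and both fractions there are $C^m$. Integrating by parts, their Fourier
coefficients $u$ and $v$ are $O(|z|^{-m})$. The Fourier coefficients of
(\ref{eq:bezout}) give $\delta=\Delta u+v*g$, and we may replace $u$ and
$v$ by their real parts.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
Put $m=K+d+2$ and take $f$ from lemma \ref{lem:guess}. By lemma
\ref{lem:mass} we may apply lemma \ref{lem:correct} to $g=\Delta f$. Then
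$\sum|w|^{K+1}|v(w)|<\infty$, so the convolution in
\[
F:=u+v*f
\]
converges absolutely, and $\Delta F=\Delta u+v*g=\delta$.

To expand $F$, note that for all $z,w\in Z$ with $|z|\ge2$,
\[
\Big|f(z-w)-\sum_{|\alpha|\le K}\frac{(-w)^\alpha}{\alpha!}\,
\partial^\alpha f(z)\Big|\le C\,|z|\Big(\frac{|w|}{|z|}\Big)^{K+1}.
\]
For $|w|\le|z|/2$ this is Taylor's formula with (\ref{eq:deriv}). For
$|w|>|z|/2$ it holds term by term, since each term on the left is at most
$C|z|(|w|/|z|)^k$ for some $0\le k\le K$. Multiplying by $v(w)$ and
summing over $w$, we get
\begin{equation}\label{eq:expand}
F(z)=\sum_{|\alpha|\le K}\gamma_\alpha\,\partial^\alpha f(z)+O(|z|^{-K}),
\qquad \gamma_\alpha:=\sum_w\frac{(-w)^\alpha}{\alpha!}\,v(w).
\end{equation}
The sum over $\alpha$ is elementary, with leading coefficient
$\tau:=\gamma_0$.

It remains to show that $a=F-F(0)$. We have
$P_n=P_n*\Delta F=(P_{n+1}-P_n)*F$, and therefore
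\[
\sum_{n<N}\big(P_n(0)-P_n(z)\big)
=F(z)-F(0)-\EE\big[F(z-R_N)-F(-R_N)\big].
\]
Fix $z$ and let $x\to\infty$ in $Z$. By (\ref{eq:expand}), the difference
$F(z+x)-F(x)$ is $o(1)$ if $d\ge2$, and is $\tau z\sgn x+o(1)$ if $d=1$.
In particular it is bounded. By the central limit theorem,
$|R_N|\to\infty$ in probability, and $\EE\sgn R_N\to0$ if $d=1$. So the
expectation tends to $0$, and the theorem holds with $\lambda=-F(0)$.
\end{proof}

\section{Constants and lower order terms}\label{sec:constants}

The proof also gives the value of $\tau$. Summing $\Delta u+v*g=\delta$
over the lattice yields $\tau\sum g=1$, and $\sum g$ is known from lemma
\ref{lem:mass}. In the original coordinates,
\[
\tau=\frac{2\vol Z}{\kappa\sqrt{\det M}}.
\]
For the simple random walk $M=I/d$, and we recover the leading terms $|z|$
on $\ZZ$, $\frac2\pi\log|z|$ on $\ZZ^2$ and $-3/(2\pi|z|)$ on $\ZZ^3$.

The last of these walks shows why $\lambda$ must be written separately in
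odd dimension. Its potential is even, so in any expansion the numerator
$Q$ may be taken even. The degrees of the homogeneous terms of
$Q(z)/|Az|^L$ then all have the parity of $L$, whatever $A$ and $L$ are.
But $a$ has a term of degree $0$ and a term of degree $-3$. The first is
$\lambda=\sum_nP_n(0)>0$. If the second were missing, then theorem
\ref{thm:main} with $K=6$, whose quotient has only odd degrees, would
combine with $\Delta a=\delta$ to give $\Delta|z|^{-1}=O(|z|^{-6})$.
However, at $z=(n,0,0)$,
\[
\Delta|z|^{-1}
=\frac16\Big(\frac1{n+1}+\frac1{n-1}+\frac4{\sqrt{n^2+1}}\Big)-\frac1n
\sim\frac7{12\,n^5}.
\]

\begin{rem*}
Suppose again that $M$ is the identity. The sum in (\ref{eq:expand}) is a
combination of derivatives of $G_0,\dots,G_m$, so it is annihilated by
$\Delta_C^{m+1}$. In the complex plane
$\Delta_C(z^k\bar z^l)=4kl\,z^{k-1}\bar z^{l-1}$, so the expansion
contains no monomial $z^k\bar z^l$ with both $k$ and $l$ negative. This
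recovers \cite[theorem 2]{KS04} as well.
\end{rem*}

\end{document}
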